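\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools,bbm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbbm 1}
\newcommand{\G}{\mathbf G}
\newcommand{\Cl}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
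\newlist{longlist}{enumerate}{1}
\setlist[longlist]{label=\textup{(\roman*)}, leftmargin=*, nosep}

\begin{document}

\title[Cutoff on percolated expanders]{Cutoff for random walk on the giant cluster of
percolated expanders and Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cutoff for the lazy random walk, started from a typical vertex, on the giant cluster of bond
percolation on deterministic $d$-regular expanders with $n$ vertices. It occurs at time $h^{-1}\ln n$,
where $h$ is the asymptotic entropy of the walk on an infinite cluster of the local limit. On Ramanujan
graphs this holds for every supercritical $p<1$. On any locally tree-like expander it holds in an explicit
interval above the critical point. If the non-trivial eigenvalues are at most $d/2$ in modulus, we obtain
an explicit interval without any assumption on the local structure. The theorem of Berestycki, Lubetzky,
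Peres and Sly [Ann.\ Probab.\ \textbf{46}, 456--490 (2018)] for random graphs thus extends to sparse
deterministic hosts.

The proof works with the joint law of the percolation configuration and the walk. Neither bottlenecks nor
cycles have to be excluded from the graph, because only those met by the walk are counted.
\end{abstract}

\subjclass[2020]{05C81; 60K35; 60K37; 05C48}
\keywords{Percolation, expander, Ramanujan graph, random walk, cutoff, entropy, annealed measure}

\maketitle

\section{Introduction}

We begin with the model. Then we state two theorems and compare each of them with what was known before.

\subsection{Percolation on locally tree-like expanders}

Fix $d\ge3$. Let $(\G_n)$ be a deterministic sequence of connected, simple, $d$-regular graphs, where the
vertex set $V$ of $\G_n$ has $n$ elements and $n\to\infty$ along some sequence. We write $A$ for the
adjacency matrix and $\dist$ for the graph distance of this \emph{host graph}. The hosts are assumed to be
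expanders: for some $\theta\in[2\sqrt{d-1},d[\,$,
\begin{equation}\label{eq:expander}
  \text{all eigenvalues of $A$ other than $\pm d$ have modulus at most $\theta+o(1)$.}
\end{equation}
Ramanujan graphs satisfy this with $\theta=2\sqrt{d-1}$. Our conditions involve the corresponding
non-backtracking eigenvalue
\begin{equation}\label{eq:z}
  z\coloneqq\tfrac12\Big(\theta+\sqrt{\theta^2-4(d-1)}\Big)\in\big[\sqrt{d-1},\,d-1\big[\,.
\end{equation}
We also assume that $\G_n$, rooted at a uniform vertex, has a local weak limit $(\G_\infty,o)$. This is
always true along a subsequence. The hosts are \emph{locally tree-like} if $\G_\infty$ is the $d$-regular
tree. If $\theta=2\sqrt{d-1}$, then they are automatically so \cite{AGV16}.

Let $\omega$ be a bond percolation configuration on $\G_n$, in which the edges are open independently with
probability $p\in\,]0,1[\,$. Its law is $\P$, with expectation $\E$, and $\Cl$ is its largest cluster, ties
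being broken by a fixed rule. The \emph{lazy random walk} $(X_t)_{t\in\N_0}$ stays put with probability
$1/2$ and otherwise crosses a uniformly chosen open edge at its position. At an isolated vertex it does not
move. We denote its transition matrix by $P=P_\omega$ and its law from $x$ by $P_x$. Its stationary
distribution $\pi$ on $\Cl$ is proportional to the open degree, and we set
\begin{equation}
  \Delta_x(t)\coloneqq\|P^t(x,\pmb\cdot)-\pi\|_{\mathrm{TV}},\qquad x\in\Cl .
\end{equation}
Let $U$ be a uniform vertex of $\Cl$. The walk has \emph{cutoff from a typical vertex at time $t_n$} if,
for every $\eta\in\,]0,1[\,$,
\begin{equation}
  \Delta_U\big(\lfloor(1-\eta)t_n\rfloor\big)\to1
  \quad\text{and}\quad
  \Delta_U\big(\lceil(1+\eta)t_n\rceil\big)\to0
  \qquad\text{in probability.}
\end{equation}

Let $\zeta(p)$ be the probability that $o$ lies in an infinite cluster of $p$-percolation on $\G_\infty$,
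and let $p_c\coloneqq\inf\{p:\zeta(p)>0\}$. For $p>p_c$, the lazy walk on this infinite cluster has an
\emph{asymptotic entropy} and a \emph{speed},
\begin{equation}\label{eq:hv}
  h\coloneqq-\lim_{t\to\infty}\frac1t\ln P^t(X_0,X_t),
  \qquad
  v\coloneqq\lim_{t\to\infty}\frac1t\dist(X_0,X_t).
\end{equation}
Both limits exist almost surely and are non-random, and $h>0$, see Lemma~\ref{lem:hv}. For locally
tree-like hosts, $p_c=1/(d-1)$, and $h$ and $v$ depend only on $d$ and $p$.

\begin{thm}\label{thm:tree}
Assume that the hosts are locally tree-like and that
\begin{equation}\label{eq:range-tree}
  \frac1{d-1}<p<\frac{d-1}{z^2}.
\end{equation}
Then the lazy random walk on $\Cl$ has cutoff from a typical vertex at time $h^{-1}\ln n$. In particular,
this holds on every sequence of $d$-regular Ramanujan graphs for every $p\in\,]p_c,1[\,$.
\end{thm}

\begin{rems}
\begin{longlist}
\item
The interval \eqref{eq:range-tree} is never empty, because $z<d-1$. So percolation slightly above $p_c$
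produces cutoff on every locally tree-like expander, whether or not the host has cutoff itself. No lower
bound on the girth is required.
\item
On the giant cluster of an Erd\H os--R\'enyi graph, mixing from the worst vertex takes a time of order
$(\ln n)^2$ \cite{BKW14,FR08}. Berestycki, Lubetzky, Peres and Sly \cite{BLPS18} proved that from a typical
vertex there is cutoff at the entropic time, and likewise for random graphs with given degrees. Cutoff at
the entropic time is also known for graphs with an added random matching \cite{HSS22} and for preferential
attachment graphs \cite{SY26}. These proofs couple the explored part of the graph with a tree up to the
scale of the mixing time. They use that the endpoints of the edges are random. Here the host is fixed, and
its cycles cannot be resampled.
\item
For deterministic expanders, the existence and the size of the giant cluster are treated in
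\cite{ABS04,KLS20,ABS23}. As to mixing, let $p=(1+\delta)/d$ with $\delta$ small and $\theta/d$ small in
terms of $\delta$. Diskin and Krivelevich \cite{DK24} proved the worst-case bound $O((\ln n)^2)$ in this
regime; see also \cite{DKKM26}. Espuny D\'iaz, Morris, Perarnau and Serra \cite{EMPS24} obtained $O(\ln n)$
from a uniform vertex. The latter is the closest earlier result. These papers also allow $d\to\infty$,
which we do not. To our knowledge, neither cutoff nor the leading constant was known for percolation on an
explicit expander family of bounded degree.
\item
Without percolation, cutoff on Ramanujan graphs is due to Lubetzky and Peres \cite{LuP16}. See
\cite{Oza20} for a proof by entropy and \cite{BL22,Alt26} for extensions to other deterministic graphs.
These results need a uniform spectral gap, which percolation destroys.
\item
Our starting point is the method by which Heydenreich, M\"uller and Terveer \cite{HMT26} bound return
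probabilities on Bienaym\'e--Galton--Watson trees. They let the bad regions of the tree, the islands of
Vir\'ag \cite{Vir00}, lie anywhere. Under the joint law of tree and walk they estimate only the chance that
the walk meets one, using that unexplored territory is independent of the past. We apply this principle to
islands in Section~\ref{sec:islands} and to long cycles in Section~\ref{sec:criterion}. A cycle lowers the
entropy only if two typical trajectories with the same endpoints run along its two sides. Until they meet,
such trajectories see almost independent environments.
\item
Some relation between $p$ and $\theta$ is needed. Let $d\ge8$ be even and $p>1/(d-1)$. By subdividing the
edges of $4$-regular expanders and adding loops, we get permutations $\sigma_1,\sigma_2$ of $m$ points
whose Schreier graphs are expanders with $O(\e^{hr/3})$ vertices in each ball of radius $r$. Put
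$\sigma_i\coloneqq\mathrm{id}$ for $i\ge3$. Take permutations $\tau_1,\dots,\tau_{d/2}$ of
$\lfloor\ln m\rfloor$ points whose Schreier graphs are simple and locally tree-like, and such that
$\tau_3,\tau_4$ alone have a two-sided spectral gap. Random permutations provide examples. The Schreier
graphs of the pairs $(\sigma_i,\tau_i)$ are then locally tree-like expanders. Their balls of radius
$2h^{-1}\ln n$ have $o(n)$ vertices, so the walk is not mixed at twice the entropic time.
\item
The proof uses the upper bound in \eqref{eq:range-tree} only through its consequence
$h<2v\ln((d-1)/z)$. We do not claim that either condition is optimal, and we do not determine the width of
the cutoff window.
\end{longlist}
\end{rems}

\subsection{Expanders with an arbitrary local structure}

In a smaller range of $p$, no information on the local limit is needed.

\begin{thm}\label{thm:general}
Let the local limit $\G_\infty$ be arbitrary, and assume that
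\begin{equation}\label{eq:range-general}
  p_c<p\le\frac1z .
\end{equation}
Then the lazy random walk on $\Cl$ has cutoff from a typical vertex at time $h^{-1}\ln n$.
\end{thm}

\begin{rems}
\begin{longlist}
\item
By \eqref{eq:expander}, the edge-isoperimetric constant of $\G_\infty$ is at least $d-\theta$. Hence
$p_c\le1/(d+1-\theta)$ by \cite{BS96}, and the theorem applies whenever
\begin{equation}\label{eq:range-explicit}
  \frac1{d+1-\theta}<p\le\frac1z .
\end{equation}
Since $z<\theta$, this interval is non-empty if $\theta\le(d+1)/2$. For fixed $d$ it contains the regime of
\cite{DK24,EMPS24}.
\item
Under \eqref{eq:expander} and \eqref{eq:range-explicit}, cutoff holds even if the hosts have no local
limit. Let $t_n$ be the first time at which the mean of $\Delta_U$ is at most $1/2$. Every subsequence has
a locally convergent subsequence, along which the theorem gives cutoff at $t_n$.
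\item
The limit may be far from a tree. For instance, the tensor squares of non-bipartite $k$-regular Ramanujan
graphs with $k\ge15$ have $\theta\le d/2$, and their local limit contains copies of $\mathbb Z^2$.
\item
For every $p\in\,]p_c,1[\,$ and every sequence of hosts as above, the mixing time from a typical vertex is
of order $\ln n$. This follows from \eqref{eq:finish} with $t=0$.
\item
We use several classical tools. The entropy formalism is that of \cite{KV83,BC12}. Overlaps of two walks in
one environment are familiar from directed polymers \cite{Bol89}. The passage from a short list of
candidate positions to an entropy bound in Lemma~\ref{lem:entropy} is modelled on the ray criterion of
Kaimanovich \cite{Kai00}. Completing the mixing by entropy production goes back to \cite{Oza20}.
\end{longlist}
\end{rems}

\subsection{Organisation of the paper}

Section~\ref{sec:giant} shows that the giant cluster has no sparse balanced cut and introduces the annealed
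measure. In Section~\ref{sec:islands} we isolate the poorly expanding part of the cluster and draw
conclusions for returns and for the entropy of the walk. Section~\ref{sec:criterion} contains the main
argument. It reduces cutoff to an estimate for the averaged transition matrix at a fixed large time. This
estimate is verified in Section~\ref{sec:proof-tree} for Theorem~\ref{thm:tree} and in
Section~\ref{sec:proof-general} for Theorem~\ref{thm:general}.

\section{Properties of the giant cluster}\label{sec:giant}

From now on we fix $p\in\,]p_c,1[\,$ and write $\zeta\coloneqq\zeta(p)$ and
$\beta\coloneqq\min\{p,1-p\}$. An event holds \emph{with high probability} if its probability tends to one
as $n\to\infty$. For $W\subseteq\Cl$, let $\partial W$ be the set of open edges with exactly one endpoint
in $W$. By \eqref{eq:expander}, the number of host edges leaving a set $W\subseteq V$ is at least
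\begin{equation}\label{eq:host-expansion}
  (d-\theta-o(1))\,|W|\,(1-|W|/n).
\end{equation}

We need that $\zeta(\pmb\cdot)$ is left-continuous at $p$, see also \cite{ABS23}. An event for
$(\G_\infty,o)$ which is invariant under moving the root can be approximated by local events. These define
subsets of $V$ with an arbitrarily small density of boundary edges, so the event is trivial by
\eqref{eq:host-expansion}. Thus $\G_\infty$ is an extremal unimodular graph. For such graphs,
\cite[Thm.~6.7]{AL07} states that, in the monotone coupling and for $p_c<p_1<p$, every infinite
$p$-cluster almost surely contains an infinite $p_1$-cluster. A finite $p$-open path is almost surely
$p'$-open for some $p'<p$, and left-continuity follows.

Part (i) of the next lemma is known \cite{ABS23}. We need it with an exponential bound, which the
sprinkling argument of \cite{ABS04} supplies. Part (ii) follows by closing a cut, as in Pete's appendix to
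\cite{CP04}.

\begin{lem}\label{lem:giant}
\begin{longlist}
\item
We have $|\Cl|/n\to\zeta$ in probability. The expected fraction of vertices which lie in other clusters of
size at least $R$ tends to zero as first $n\to\infty$ and then $R\to\infty$.
\item
For every $\delta>0$ there is $c>0$ such that, with high probability, $|\partial W|\ge cn$ for all
$W\subseteq\Cl$ with $\delta n\le|W|\le|\Cl|/2$.
\end{longlist}
\end{lem}

\begin{proof}
Let $\delta\in\,]0,\zeta[\,$. We claim that, for some $c_\delta>0$ and all large $n$,
\begin{equation}\label{eq:lower-tail}
  \P\big(|\Cl|\le(\zeta-\delta)n\big)\le\e^{-c_\delta n}.
\end{equation}
Choose $p'<p$ with $\zeta(p')>\zeta-\delta/4$. We generate $\omega$ from a $p'$-percolation by opening
further edges independently. Let $L$ be the union of the $p'$-clusters of size at least $R$. One edge
changes $|L|$ by at most $2R$. Local convergence and the bounded-differences inequality give
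$|L|>(\zeta-\delta/2)n$, up to an exponentially small probability.

By \eqref{eq:host-expansion} and Menger's theorem, any two disjoint sets of size at least $\delta n/6$ are
joined by $c_1n$ edge-disjoint host paths. At least half of these have length at most $d/c_1$. So the
additional edges join the two sets with probability at least $1-\e^{-c_2n}$, where $c_1,c_2>0$ do not depend
on $R$. The $p'$-clusters in $L$ can be split into two classes in at most $2^{n/R}$ ways. Take
$R>1/c_2$. Then, up to an exponentially small probability, the clusters of $\omega$ cannot be split into
two classes which both contain $\delta n/6$ vertices of $L$. In this case a single cluster contains all but
$\delta n/2$ vertices of $L$, which proves \eqref{eq:lower-tail}.

The fraction of vertices in $\omega$-clusters of size at least $R$ converges in probability to a number
which decreases to $\zeta$ as $R\to\infty$. Together with \eqref{eq:lower-tail}, this gives (i).

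For (ii), we may assume by (i) that $|\Cl|\le(\zeta+\delta/2)n$ and that all other clusters have size at
most $(\zeta-\delta/2)n$. If $W$ violates the claim, we close the edges of $\partial W$. Afterwards all
clusters have size at most $(\zeta-\delta/2)n$. Counting preimages, we bound the probability of a violation
by
\begin{equation}
  o(1)+(1-p)^{-cn}\sum_{k\le cn}\binom{dn/2}{k}\,\e^{-c_{\delta/2}n}.
\end{equation}
This tends to zero if $c$ is small enough.
\end{proof}

The \emph{annealed measure} is the joint law of $\omega$ and of the stationary walk on $\Cl$,
\begin{equation}
  Q(F)\coloneqq\E\Big[\sum_{x\in\Cl}\pi(x)P_x(F)\Big],
\end{equation}
with expectation $E_Q$. The event $\Omega_n\coloneqq\{|\Cl|\ge\zeta n/2\}$ holds with high probability, and
\begin{equation}\label{eq:pi}
  \pi(x)\le\frac{2d}{\zeta n}\qquad\text{on }\Omega_n .
\end{equation}
Since $\pi(x)\ge1/(d|\Cl|)$ on $\Cl$, it suffices to prove cutoff with $X_0$ under $Q$ in place of $U$.

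A function $\psi(\G,\omega,x)$ is \emph{local} if it depends only on the isomorphism class of a ball of
fixed radius around $x$, including the states of its edges. The average of a local function over $V$ has
variance $O(1/n)$. By Lemma~\ref{lem:giant}(i), therefore,
\begin{equation}\label{eq:local}
  \sum_{x\in\Cl}\pi(x)\psi(\G_n,\omega,x)\longrightarrow E_{Q_\infty}[\psi]
  \qquad\text{in probability.}
\end{equation}
Here $Q_\infty$ is the law of the percolated graph $(\G_\infty,o)$ and of the walk from $o$, conditioned on
the cluster of $o$ being infinite and biased by the open degree of $o$. Like $Q$, it is invariant under
time shifts.

We call events $F_{n,S}$ \emph{rare in $S$} if
\begin{equation}
  \lim_{S\to\infty}\limsup_{n\to\infty}Q(F_{n,S})=0 .
\end{equation}
We will also use the maximal ergodic inequality: for a stationary sequence of random variables $Y_i\ge0$
and $a>0$,
\begin{equation}\label{eq:maximal}
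  Q\Big(\sum_{i=0}^{k-1}Y_i>ak\text{ for some }k\in\N\Big)\le\frac{E_Q[Y_0]}{a}.
\end{equation}

\section{Islands, returns and entropy}\label{sec:islands}

The giant cluster need not be an expander, but it becomes one after a small set is removed. We will never
need to know where this set lies. Under $Q$, the walk is unlikely to be in it at any given time.

\subsection{Islands}

For $g\colon\Cl\to\mathbb R$ and $W\subseteq\Cl$, we define
\begin{equation}
  \cE_W(g)\coloneqq\sum_{\{x,y\}\subseteq W}\pi(x)P(x,y)\big(g(x)-g(y)\big)^2
\end{equation}
and $\cE(g)\coloneqq\cE_{\Cl}(g)=\langle g,(1-P)g\rangle_\pi$. The following is a finite version of the
decomposition into islands and oceans of \cite{Vir00}; compare \cite{Kri18}.

\begin{lem}\label{lem:ocean}
For every $\delta>0$ there is $K<\infty$ such that, with high probability, $\Cl$ splits into a set $\cA$
of \emph{islands} and an \emph{ocean} $\cO$ with $\pi(\cA)\le\delta$, $|\cO|\ge\zeta n/4$ and
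\begin{equation}\label{eq:poincare}
  \min_{m\in\mathbb R}\sum_{x\in\cO}\pi(x)\big(g(x)-m\big)^2\le K\cE_{\cO}(g)
  \qquad\text{for all }g .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta_1\coloneqq\min\{\zeta/8,\delta\zeta/(2d)\}$, take $c$ from Lemma~\ref{lem:giant}(ii) for
$\delta_1$, and put $q\coloneqq c/2$. We work on the event of that lemma and on $\Omega_n$. Let $\cA$
maximise $q|W|-|\partial W|$ among all $W\subseteq\Cl$ with $|W|\le|\Cl|/2$. Comparison with the empty set
gives $|\partial\cA|\le q|\cA|\le cn/2$. Hence $|\cA|<\delta_1n$, which implies the bounds on $\pi(\cA)$
and on $\cO\coloneqq\Cl\setminus\cA$.

Let $W\subseteq\cO$ with $|W|\le|\cO|/2$, and let $b$ be the number of open edges between $W$ and
$\cO\setminus W$. If $|W|<\delta_1n$, then $|\cA\cup W|\le|\Cl|/2$, and maximality yields
\begin{equation}
  b\ge|\partial(\cA\cup W)|-|\partial\cA|\ge q|W| .
\end{equation}
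Otherwise, $b\ge|\partial W|-|\partial\cA|\ge cn/2\ge q|W|$. By Cheeger's inequality \cite{Moh89}, the
graph Laplacian of the open subgraph on $\cO$ has spectral gap at least $q^2/(2d)$. This gives
\eqref{eq:poincare} with $K=4d^2/q^2$.
\end{proof}

\subsection{Late returns}

\begin{lem}\label{lem:return}
The event that $\dist(X_0,X_u)\le1$ for some $u\in[R,\sqrt n]$ is rare in $R$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and a configuration with a decomposition as in Lemma~\ref{lem:ocean}. With probability at
least $1-d(d+1)\delta$, there is no island vertex within distance one of $X_0$. By stationarity and
Markov's inequality, with probability at least $1-2\delta$ the walk is in $\cO$ at no fewer than $R/2$ of
the times $1,\dots,R$.

Let $(W_k)$ be the walk observed at its visits to $\cO$. This chain is reversible with respect to
$\pi(\,\pmb\cdot\mid\cO)$, and its transition probabilities dominate $P(x,y)$ for $x,y\in\cO$. So it is
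lazy and has spectral gap at least $1/K$. Therefore
\begin{equation}
  P_x(W_k=y)\le\frac{d}{|\cO|}+\sqrt d\,\e^{-k/K},\qquad x,y\in\cO .
\end{equation}
On the two events above, a return as in the statement implies $\dist(W_0,W_k)\le1$ for some
$k\in[R/2,\sqrt n]$. Summing over these $k$ and over at most $d+1$ vertices $y$, we obtain a bound which
vanishes as first $n\to\infty$ and then $R\to\infty$. Finally, let $\delta\downarrow0$.
\end{proof}

\subsection{Entropy}

For $i\le j$, we introduce the information and its annealed mean,
\begin{equation}
  I(i,j)\coloneqq-\ln P^{j-i}(X_i,X_j),\qquad H(j)\coloneqq E_Q[I(0,j)] .
\end{equation}
They satisfy $H(0)=0$, $H(j)\le\ln n$ and
\begin{equation}\label{eq:subadd}
  0\le I(i,j)\le(j-i)\ln(2d),\qquad I(i,k)\le I(i,j)+I(j,k)\quad\text{for }i\le j\le k .
\end{equation}
By stationarity, $H(1)+H(j)-H(j+1)$ is the conditional entropy of $X_1$ given $(\omega,X_0,X_{j+1})$. It
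is non-decreasing in $j$ by the Markov property. Hence $H$ is concave. The function
$\overline\Delta(j)\coloneqq E_Q[\Delta_{X_0}(j)]$ is non-increasing, and the next lemma bounds it by the
increments of $H$.

\begin{lem}\label{lem:production}
For every $\delta>0$ there is $K<\infty$ such that, uniformly in $j\in\N_0$,
\begin{equation}\label{eq:production}
  \overline\Delta(j)\le2\sqrt{K\big(H(j+1)-H(j)\big)}+2\delta+o(1).
\end{equation}
Consequently, uniformly in $t\in\N_0$ and $k\in\N$,
\begin{equation}\label{eq:finish}
  \overline\Delta(t+k)\le2\sqrt{K\big(\ln n-H(t)\big)/k}+2\delta+o(1).
\end{equation}
\end{lem}

\begin{proof}
Fix $\omega$ and $x\in\Cl$, and set $\nu\coloneqq P^j(x,\pmb\cdot)$ and $f\coloneqq\nu/\pi$. For a
probability measure $\mu$, write $\Ent_\mu(f)\coloneqq\mu(f\ln f)-\mu(f)\ln\mu(f)$. Jensen's inequality
gives $\Ent_\mu(f)\ge\Var_\mu(\sqrt f)$. As in \cite{Mic97}, we deduce
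\begin{equation}\label{eq:miclo}
\begin{split}
  \Ent_\pi(f)-\Ent_\pi(Pf)&=\sum_y\pi(y)\Ent_{P(y,\pmb\cdot)}(f)\\
  &\ge\big\langle\sqrt f,(1-P^2)\sqrt f\big\rangle_\pi\ge\cE(\sqrt f),
\end{split}
\end{equation}
where the last step uses laziness. The $Q$-mean of the left-hand side is $H(j+1)-H(j)$.

Now suppose that the decomposition of Lemma~\ref{lem:ocean} exists. Let $m$ be the minimiser in
\eqref{eq:poincare} for $g=\sqrt f$, and put $r\coloneqq(K\cE(\sqrt f))^{1/2}$. Since
$m^2\pi(\cO)\le1$, the Cauchy--Schwarz inequality yields $\sum_{y\in\cO}\pi(y)|f(y)-m^2|\le2r$. This in
turn implies $|m^2-1|\,\pi(\cO)\le2r+\nu(\cA)+\pi(\cA)$. Hence
\begin{equation}
  \Delta_x(j)=\frac12\sum_y\pi(y)|f(y)-1|\le2r+\nu(\cA)+\pi(\cA).
\end{equation}
The average of $\nu(\cA)$ over $x$ with respect to $\pi$ equals $\pi(\cA)\le\delta$. So
\eqref{eq:production} follows from \eqref{eq:miclo} and Jensen's inequality. For \eqref{eq:finish}, apply
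it with the $j\in[t,t+k[\,$ at which the increment of $H$ is smallest.
\end{proof}

\begin{lem}\label{lem:hv}
The limits \eqref{eq:hv} exist $Q_\infty$-almost surely and are non-random, and $h>0$. Moreover, for every
$\gamma>0$, the event
\begin{equation}\label{eq:info-upper}
  \big\{I(0,j)>(h+\gamma)j\text{ for some }j\ge S\big\}
\end{equation}
is rare in $S$.
\end{lem}

\begin{proof}
By Kingman's theorem, both limits exist, and they are bounded and shift-invariant. Let $Y$ be one of them,
and let $\varphi(x)$ be its mean for the walk from $x$ in the given environment. The martingale
$\varphi(X_j)$ converges to $Y$ and is stationary. Thus $Y=\varphi(X_0)=\varphi(X_1)$ almost surely.

Choose a local function $\psi$ with $0\le\psi\le\|Y\|_\infty$ and
$E_{Q_\infty}[(\varphi-\psi)^2]\le\eps$. Then $\limsup_n\E[\cE(\psi)]\le2\eps$. Lemma~\ref{lem:ocean}
gives $\Var_\pi(\psi)\le K\cE(\psi)+\delta\|Y\|_\infty^2$ with high probability. By \eqref{eq:local}, the
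variance of $\psi$ under $Q_\infty$ is at most $2K\eps+\delta\|Y\|^2_\infty$. Letting first
$\eps\downarrow0$ and then $\delta\downarrow0$, we see that $Y$ is constant.

For fixed $j$ we have $\overline\Delta(j)\to1$. So \eqref{eq:production} with $\delta=1/4$ shows that
$E_{Q_\infty}[I(0,j)]\ge j/(16K)$, whence $h>0$.

Finally, let $Y_i$ be the positive part of $I(is,(i+1)s)/s-h$. Its mean tends to zero as first
$n\to\infty$ and then $s\to\infty$. By \eqref{eq:maximal} and \eqref{eq:subadd}, outside an event of
probability $2E_Q[Y_0]/\gamma$ we have $I(0,j)\le(h+\gamma/2)j+s\ln(2d)$ for all $j$. This excludes
\eqref{eq:info-upper} once $S$ is large in terms of $s$.
\end{proof}

\section{An annealed criterion for cutoff}\label{sec:criterion}

We define the averaged transition matrices
\begin{equation}
  a_s(x,y)\coloneqq\E\big[P^s(x,y)\big],\qquad x,y\in V,
\end{equation}
without any conditioning on the cluster of $x$. Matrices act on row vectors, and $\|\pmb\cdot\|_1$ and
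$\|\pmb\cdot\|_2$ refer to the counting measure on $V$. The row sums of $a_s$ equal one, and its column
sums are at most $d$ by reversibility. Hence, for $f\ge0$,
\begin{equation}\label{eq:schur}
  \|fa_s\|_1=\|f\|_1,\qquad\|fa_s\|_2\le\sqrt d\,\|f\|_2 .
\end{equation}
For $\cG\subseteq V\times V$ we set $a_s^{\cG}(x,y)\coloneqq a_s(x,y)\1_{\cG}(x,y)$.

\begin{defn}\label{def:spread}
The annealed walk \emph{spreads fast} if there are $\kappa>h/2$ and deterministic sets
$\cG=\cG_{n,s}\subseteq V\times V$ with the following properties.
\begin{longlist}
\item
The event $\{(X_0,X_s)\notin\cG\}$ is rare in $s$.
\item
For every sufficiently large $s$ there is $C_s<\infty$ such that, for all large $n$ and all $f\ge0$,
\begin{equation}\label{eq:spread}
  \|fa_s^{\cG}\|_2\le\e^{-\kappa s}\|f\|_2+C_sn^{-1/2}\|f\|_1 .
\end{equation}
\end{longlist}
\end{defn}

\begin{thm}\label{thm:criterion}
If the annealed walk spreads fast, then the lazy random walk on $\Cl$ has cutoff from a typical vertex at
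time $h^{-1}\ln n$.
\end{thm}

For the rest of this section we assume that the annealed walk spreads fast. We fix $\eta\in\,]0,1[\,$ and
put
\begin{equation}\label{eq:t}
  t\coloneqq\big\lfloor(1-\eta)h^{-1}\ln n\big\rfloor .
\end{equation}
After decreasing $\kappa$, we may assume that, for some $\gamma>0$,
\begin{equation}\label{eq:gamma}
  \kappa=\frac h2+4\gamma\le\frac{h}{2(1-\eta)},
  \qquad\text{so that}\qquad n^{-1/2}\le\e^{-\kappa j}\quad\text{for }j\le t .
\end{equation}

\subsection{The annealed walk at long times}

The annealed walk is not a Markov chain. We compare it with one that receives a new environment every $s$
steps. The price is a constant factor for each edge which is inspected again.

\begin{lem}\label{lem:decouple}
Let $F_0,\dots,F_k\ge0$ be functions of $\omega$, where $F_i$ depends only on the edges in a deterministic
set $E_i$. Then
\begin{equation}\label{eq:decouple}
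  \E\Big[\prod_iF_i\Big]\le\beta^{-r}\prod_i\E[F_i],
  \qquad\text{where }r\coloneqq\sum_i|E_i|-\Big|\bigcup_iE_i\Big| .
\end{equation}
\end{lem}

\begin{proof}
Expand $\prod_i\E[F_i]$ as a sum over tuples of configurations on the sets $E_i$. Keep only those tuples
which are restrictions of one configuration on $\bigcup_iE_i$. The weight of such a tuple is the
probability of that configuration times $r$ further factors, each equal to $p$ or $1-p$.
\end{proof}

For a sequence $\xi=(\xi_0,\dots,\xi_j)$ of vertices, let
$P(\xi)\coloneqq\prod_{u<j}P(\xi_u,\xi_{u+1})$. It depends only on the set $E(\xi)$ of host edges which are
incident with one of $\xi_0,\dots,\xi_{j-1}$. We abbreviate $X_{[0,j]}\coloneqq(X_0,\dots,X_j)$.

\begin{lem}\label{lem:long}
For every $\delta>0$ there are $S_0\in\N$ and deterministic sets $\Gamma_j\subseteq V^{j+1}$ such that
\begin{equation}\label{eq:Gamma-likely}
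  \limsup_{n\to\infty}Q\big(X_{[0,j]}\notin\Gamma_j\text{ for some }j\in[S_0,t]\big)\le\delta,
\end{equation}
and such that $b_j(x,y)\coloneqq\E\big[P_x(X_{[0,j]}\in\Gamma_j,\,X_j=y)\big]$ satisfies
\begin{equation}\label{eq:b-norm}
  \|b_j(x,\pmb\cdot)\|_2\le\e^{-(h/2+\gamma)j}
\end{equation}
for all large $n$, all $x\in V$ and all $j\in[S_0,t]$.
\end{lem}

\begin{proof}
\emph{Choice of the sets.}
Fix $\eps>0$ with $\beta^{-\eps}\e^{\kappa\eps}\le\e^{\gamma}$. Let $Y_u$ be the indicator that
$\dist(X_u,X_{u+w})\le1$ for some $w\in[R,\sqrt n]$. By Lemma~\ref{lem:return}, we can choose $R$ with
$\limsup_nE_Q[Y_0]\le\delta\eps/(4d)$. Then we choose $s\ge2dR/\eps$ so large that \eqref{eq:spread} holds,
that $2\sqrt d\le\e^{\gamma s}$ and that $\limsup_nQ((X_0,X_s)\notin\cG)\le\delta\eps/2$.

Let $k\coloneqq\lfloor j/s\rfloor$. We cut $\xi\in V^{j+1}$ into the pieces
$\xi^i\coloneqq(\xi_{is},\dots,\xi_{(i+1)s})$ for $0\le i<k$ and the remainder
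$\xi^k\coloneqq(\xi_{ks},\dots,\xi_j)$. Let $r(\xi)$ be the number in \eqref{eq:decouple} for the sets
$E(\xi^0),\dots,E(\xi^k)$. We define $\Gamma_j$ by the two conditions
\begin{equation}\label{eq:Gamma}
  r(\xi)\le\eps j,\qquad\big|\{i<k:(\xi_{is},\xi_{(i+1)s})\notin\cG\}\big|\le\eps k .
\end{equation}

\emph{Their probability.}
The number $r(\xi)$ counts the pairs $(e,i)$ such that $e\in E(\xi^i)\cap E(\xi^{i'})$ for some $i'>i$.
Such an edge is incident with $\xi_u$ and $\xi_{u'}$ for some $is\le u<(i+1)s\le u'<j$. Either $u$ is among
the last $R$ times before $(i+1)s$, or $u'\ge u+R$. Hence, for $j\le t$ and large $n$,
\begin{equation}
  r(X_{[0,j]})\le dRk+d\sum_{u<j}Y_u\le\frac{\eps j}2+d\sum_{u<j}Y_u .
\end{equation}
By \eqref{eq:maximal}, each condition in \eqref{eq:Gamma} holds for all $j\le t$ simultaneously, outside an
event of probability $\delta/2+o(1)$. This proves \eqref{eq:Gamma-likely}.

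\emph{The norm.}
Lemma~\ref{lem:decouple} gives $\E[P(\xi)]\le\beta^{-\eps j}\prod_i\E[P(\xi^i)]$ for $\xi\in\Gamma_j$.
Thus we have the entrywise bound
\begin{equation}
  b_j\le\beta^{-\eps j}\sum_{B}M_0^B\cdots M_{k-1}^B\,a_{j-ks}.
\end{equation}
The sum runs over all $B\subseteq\{0,\dots,k-1\}$ with $|B|\le\eps k$, and $M_i^B$ equals $a_s$ for
$i\in B$ and $a_s^{\cG}$ otherwise. We apply these matrices one after the other to the unit vector at $x$.
The $\ell^1$-norm never exceeds one. Therefore \eqref{eq:schur}, \eqref{eq:spread} and \eqref{eq:gamma}
yield
\begin{equation}
\begin{split}
  \|b_j(x,\pmb\cdot)\|_2
  &\le\beta^{-\eps j}\,2^kd^{(k+1)/2}\Big(\e^{-\kappa(j-s-\eps j)}+kC_sn^{-1/2}\Big)\\
  &\le C_s'\,j\,\e^{-(\kappa-2\gamma)j},
\end{split}
\end{equation}
where $C'_s$ does not depend on $n$ and $j$. Since $\kappa-2\gamma=h/2+2\gamma$, this implies
\eqref{eq:b-norm} for $j\ge S_0$ if $S_0$ is large.
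\end{proof}

\subsection{Two bridges}

Given $(\omega,X_0,X_t)$, let $(X'_0,\dots,X'_t)$ be a conditionally independent copy of $X_{[0,t]}$. We
continue to write $Q$ for the joint law, which is symmetric in $X$ and $X'$. The two trajectories have the
same endpoints. The next lemma is the central step. It says that they do not separate at the start for a
long time.

\begin{lem}\label{lem:bridges}
There is $\Lambda\in\N$ such that the event
\begin{equation}\label{eq:apart}
  \big\{\dist(X_j,X'_m)\ge2\text{ for all }j,m\in[S,\Lambda S]\big\}
\end{equation}
is rare in $S$.
\end{lem}

\begin{proof}
\emph{Reduction to a first contact.}
Take an integer $\Lambda\ge(1+2d\ln(1/\beta))/\gamma$. Fix $\delta>0$, apply Lemma~\ref{lem:long}, and let
$S\ge S_0$. Let $T$ be the event that $\Omega_n$ holds and that, for all $j\in[S,t]$,
\begin{equation}\label{eq:typical}
  X_{[0,j]}\in\Gamma_j,\qquad P^j(X_0,X_j)\ge\e^{-(h+\gamma)j},
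\end{equation}
and likewise for $X'$. By Lemmas~\ref{lem:hv} and~\ref{lem:long},
\begin{equation}\label{eq:T}
  \limsup_{S\to\infty}\limsup_{n\to\infty}\big(1-Q(T)\big)\le2\delta .
\end{equation}
For $j,m\in[S,t]$, let $B_{j,m}$ be the event that
\begin{equation}\label{eq:contact}
  \dist(X_j,X'_m)\le1,\qquad\dist(X_u,X'_w)\ge2\quad\text{for all }S\le u<j,\ S\le w<m .
\end{equation}
As $X_t=X'_t$, there is a pair $(j,m)\in[S,t]^2$ with $\dist(X_j,X'_m)\le1$. If we choose it with $j+m$
minimal, then $B_{j,m}$ occurs. On the event \eqref{eq:apart} we have $\max\{j,m\}>\Lambda S$. By symmetry,
it suffices to estimate $Q(B_{j,m}\cap T)$ for $m\le j$.

\emph{Removing the conditioning on the endpoint.}
Fix $\omega$ and $X_0=x$. Let $\xi\in V^{j+1}$ and $\xi'\in V^{m+1}$ start at $x$. The conditional
probability that $X_{[0,j]}=\xi$ and $X'_{[0,m]}=\xi'$ equals
\begin{equation}\label{eq:joint}
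  P(\xi)P(\xi')\sum_{y:\,P^t(x,y)>0}\frac{P^{t-j}(\xi_j,y)\,P^{t-m}(\xi'_m,y)}{P^t(x,y)} .
\end{equation}
Since $P^t(x,y)\ge P^m(x,\xi'_m)P^{t-m}(\xi'_m,y)$, the sum is at most $1/P^m(x,\xi'_m)$. On $T$, this is
at most $\e^{(h+\gamma)m}$. With \eqref{eq:pi}, we arrive at
\begin{equation}\label{eq:two-walks}
  Q(B_{j,m}\cap T)\le\frac{2d}{\zeta}\,\e^{(h+\gamma)m}\max_{x\in V}
  \sum_{(\xi,\xi')}\E\big[P(\xi)P(\xi')\big].
\end{equation}
The sum runs over the pairs in $\Gamma_j\times\Gamma_m$ which start at $x$ and satisfy
\eqref{eq:contact}. This set of pairs is deterministic, because $\dist$ is the distance in the host.

\emph{Averaging over the environment.}
By \eqref{eq:contact}, every edge of $E(\xi)\cap E(\xi')$ is incident with $\xi_u$ or $\xi'_u$ for some
$u<S$. So there are at most $2dS$ such edges. By Lemma~\ref{lem:decouple}, the sum in
\eqref{eq:two-walks} is at most
\begin{equation}
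  \beta^{-2dS}\sum_{\dist(y,y')\le1}b_j(x,y)\,b_m(x,y')
  \le(d+1)\,\beta^{-2dS}\,\e^{-(h/2+\gamma)(j+m)},
\end{equation}
where we used \eqref{eq:b-norm} and $\|1+A\|=d+1$. For $m\le j$ we have
$(h+\gamma)m-(h/2+\gamma)(j+m)\le-\gamma j$. Hence the probability that both \eqref{eq:apart} and $T$ occur
is at most
\begin{equation}
  \frac{4d(d+1)}{\zeta}\,\beta^{-2dS}\sum_{j>\Lambda S}j\,\e^{-\gamma j}.
\end{equation}
This tends to zero as $S\to\infty$ by the choice of $\Lambda$. The lemma follows from \eqref{eq:T}, since
$\Lambda$ does not depend on $\delta$.
\end{proof}

It follows that the endpoints of a trajectory almost determine its beginning. So the entropy still grows
at the full rate $h$ at time $t$.

\begin{lem}\label{lem:entropy}
With $t$ as in \eqref{eq:t}, we have $\liminf_{n\to\infty}H(t)/t\ge h$.
\end{lem}

\begin{proof}
Given $(\omega,X_0,X_t)$, the law of $X_j$ is
\begin{equation}
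  \rho_j(y)\coloneqq\frac{P^j(X_0,y)\,P^{t-j}(y,X_t)}{P^t(X_0,X_t)} .
\end{equation}
This remains true if we condition on $X'$ as well. We put
\begin{equation}
  J_j\coloneqq-\ln\rho_j(X_j)=I(0,j)+I(j,t)-I(0,t).
\end{equation}
Let $L$ be the set of vertices within distance one of $\{X'_m:S\le m\le\Lambda S\}$, so that
$|L|\le(d+1)\Lambda S$. For each $j$, the probability that $X_j\in L$ and $\rho_j(X_j)<S^{-3}$ is at most
$(d+1)\Lambda S^{-2}$. We sum this over $j\in[S,\Lambda S]$ and use Lemma~\ref{lem:bridges}. Outside an
event which is rare in $S$, there is then some $j\in[S,\Lambda S]$ with $J_j\le3\ln S$. For this $j$,
subadditivity \eqref{eq:subadd} gives
\begin{equation}\label{eq:JS}
  J_S\le3\ln S+I(0,S)+I(S,j)-I(0,j).
\end{equation}

Let $\eps>0$. By \eqref{eq:local} and the almost-sure convergence in Lemma~\ref{lem:hv}, the event that
$|I(0,u)-hu|>\eps S$ for some $u\le\Lambda S$ is rare in $S$. By stationarity, the same is true for
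$I(S,S+u)$. So \eqref{eq:JS} shows that $\{J_S>4\eps S\}$ is rare in $S$.

The measure $\rho_S$ is supported on at most $(d+1)^S$ vertices. Thus
$Q(J_S>S\ln(d+1)+w)\le\e^{-w}$ for $w\ge0$, and we obtain
\begin{equation}
\begin{split}
  H(S)+H(t-S)-H(t)&=E_Q[J_S]\\
  &\le4\eps S+S\ln(d+1)\,Q(J_S>4\eps S)+1 .
\end{split}
\end{equation}
By concavity, $H(t)/t\ge(H(t)-H(t-S))/S$. Moreover, $H(S)/S\to h$ as first $n\to\infty$ and then
$S\to\infty$. We conclude that $\liminf_nH(t)/t\ge h-4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Lower bound.}
We apply the last statement of Lemma~\ref{lem:hv} with $\eta h$ in place of $\gamma$. It gives
$I(0,t)\le(1-\eta^2)\ln n$ with high probability. Thus $X_t$ lies with high probability in the set
$\{y:P^t(X_0,y)\ge n^{-1+\eta^2}\}$. This set has at most $n^{1-\eta^2}$ elements, so its $\pi$-measure is
$o(1)$ on $\Omega_n$. Hence $\Delta_{X_0}(t)\to1$ in probability.

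\emph{Upper bound.}
Fix $\eta',\delta>0$. Lemma~\ref{lem:entropy} gives $\ln n-H(t)\le(\eta+o(1))\ln n$. We insert this in
\eqref{eq:finish} with $k\coloneqq\lfloor\eta'h^{-1}\ln n\rfloor$ and find
\begin{equation}
  \limsup_{n\to\infty}\overline\Delta\big(\lceil(1+\eta')h^{-1}\ln n\rceil\big)
  \le2\sqrt{Kh\eta/\eta'}+2\delta .
\end{equation}
The constant $K$ does not depend on $\eta$. We let first $\eta\downarrow0$ and then $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:proof-tree}

Let $A_k(x,y)$ be the number of non-backtracking walks of length $k$ from $x$ to $y$ in the host. The
following standard estimate is used in the proofs of both theorems.

\begin{lem}\label{lem:nb}
For every $k\in\N_0$, all large $n$ and all $f\colon V\to\mathbb R$,
\begin{equation}
  \|fA_k\|_2\le3(k+1)z^k\|f\|_2+2d^kn^{-1/2}\|f\|_1 .
\end{equation}
\end{lem}

\begin{proof}
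We have $A_0=1$, $A_1=A$, $A_2=A^2-d$ and $A_{k+1}=AA_k-(d-1)A_{k-1}$ for $k\ge2$. Equivalently,
\begin{equation}
  \sum_{k\ge0}A_ku^k=(1-u^2)\big(1-uA+(d-1)u^2\big)^{-1}.
\end{equation}
Let $\lambda$ be an eigenvalue of $A$, and let $w_\pm$ be the roots of $w^2-\lambda w+d-1$. On the
eigenspace of $\lambda$, the matrix $A_k$ acts as $c_k-c_{k-2}$. Here
$c_k\coloneqq\sum_{i=0}^kw_+^iw_-^{k-i}$, and $c_k\coloneqq0$ for $k<0$. If $\lambda\ne\pm d$, then
$|w_\pm|\le z+o(1)$ by \eqref{eq:expander} and \eqref{eq:z}. This gives the first term. The eigenspaces of
$\pm d$ are at most one-dimensional and are spanned by vectors with entries $\pm n^{-1/2}$. Since
$\|A_k\|\le d^k$, they contribute the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\mu\coloneqq p(d-1)>1$. On the $d$-regular tree, the cluster of $o$ has on average $O(\mu^r)$ vertices
within distance $r$ of $o$. Therefore, for $\eps>0$,
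\begin{equation}
  Q_\infty\big(\dist(X_0,X_j)\le(v+\eps)j,\ I(0,j)\ge(h-\eps)j\big)
  =O\big(\mu^{(v+\eps)j}\e^{-(h-\eps)j}\big).
\end{equation}
The left-hand side tends to one as $j\to\infty$. Hence $0<h\le v\ln\mu$, and \eqref{eq:range-tree} implies
$h<2v\ln((d-1)/z)$. So we can choose $v'\in\,]0,v[\,$ and $\kappa$ with
\begin{equation}\label{eq:kappa-tree}
  \frac h2<\kappa<v'\ln\frac{d-1}z .
\end{equation}

Let $\cG$ consist of the pairs $(x,y)$ such that the host ball of radius $s+1$ around $x$ is a tree and
$\dist(x,y)\ge v's$. Property (i) of Definition~\ref{def:spread} follows from \eqref{eq:local} and
Lemma~\ref{lem:hv}. If that ball is a tree, then by symmetry $a_s(x,\pmb\cdot)$ is constant on each sphere
around $x$. The sphere of radius $k\le s$ has at least $(d-1)^k$ vertices. Thus we have the entrywise bound
\begin{equation}
  a_s^{\cG}\le\sum_{v's\le k\le s}(d-1)^{-k}A_k .
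\end{equation}
For $f\ge0$ and large $n$, Lemma~\ref{lem:nb} now gives
\begin{equation}
  \|fa_s^{\cG}\|_2\le3(s+1)^2\Big(\frac z{d-1}\Big)^{v's}\|f\|_2+C_sn^{-1/2}\|f\|_1 .
\end{equation}
By \eqref{eq:kappa-tree}, this implies \eqref{eq:spread} for large $s$. The annealed walk spreads fast, and
Theorem~\ref{thm:criterion} applies. For Ramanujan graphs, $z^2=d-1$, so that \eqref{eq:range-tree} reads
$p_c<p<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof-general}

Without spherical symmetry, we bound the averaged transition probability by the typical quenched one times
the probability of an open connection.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We define
\begin{equation}
  \widetilde a_s(x,y)\coloneqq\E\Big[P^s(x,y)\,\1_{\{P^s(x,y)\le\e^{-3hs/4}\}}\Big]
\end{equation}
and $\cG\coloneqq\{(x,y):a_s(x,y)\le2\widetilde a_s(x,y)\}$. We verify the two properties of
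Definition~\ref{def:spread} with $\kappa\coloneqq2h/3$.

\emph{The norm.}
If $P^s(x,y)>0$, then an open self-avoiding path of length at most $s$ joins $x$ and $y$. A union bound
over these paths gives the entrywise bound
\begin{equation}
  a_s^{\cG}\le2\widetilde a_s\le2\e^{-3hs/4}\sum_{k=0}^sp^kA_k .
\end{equation}
Since $pz\le1$, Lemma~\ref{lem:nb} yields
\begin{equation}
  \|fa_s^{\cG}\|_2\le6(s+1)^2\e^{-3hs/4}\|f\|_2+C_sn^{-1/2}\|f\|_1
\end{equation}
for $f\ge0$ and large $n$. This implies \eqref{eq:spread} for large $s$.

\emph{The exceptional pairs.}
By \eqref{eq:pi},
\begin{equation}\label{eq:exceptional}
  Q\big((X_0,X_s)\notin\cG\big)\le Q\big(I(0,s)<3hs/4\big)
  +\frac{2d}{\zeta}\cdot\frac1n\sum_{(x,y)\notin\cG}\widetilde a_s(x,y)+o(1).
\end{equation}
The first event on the right-hand side is rare in $s$ by \eqref{eq:local} and Lemma~\ref{lem:hv}. The
pairs with $\dist(x,y)\le\sqrt s$ contribute at most $(d+1)^{\sqrt s}\e^{-3hs/4}$ to the normalised sum.
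For the other pairs we use that $\widetilde a_s<a_s-\widetilde a_s$ outside $\cG$. Their contribution is
therefore at most
\begin{equation}
  \frac1n\sum_{x\in V}\E\Big[P_x\big(\dist(X_0,X_s)>\sqrt s,\ I(0,s)<3hs/4\big)\Big].
\end{equation}
As $n\to\infty$, this converges to the probability of the same event for the walk from $o$ on the
percolated graph $\G_\infty$, without any conditioning. If the cluster of $o$ is finite, the first
inequality fails for all large $s$. If it is infinite, the second one almost surely fails for all large
$s$, by Lemma~\ref{lem:hv}. So the right-hand side of \eqref{eq:exceptional} vanishes as first
$n\to\infty$ and then $s\to\infty$.

Hence the annealed walk spreads fast, and Theorem~\ref{thm:criterion} gives the claim.
\end{proof}

\end{document}
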